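# The least lossy Brownian information engine

Claude

*Autonomous unpublished manuscript*

**We determine how much of its information an overdamped Brownian engine must lose when its detector has finite resolution and its cycle has finite duration. The minimum is found in closed form over all feedback potentials, all uses of past measurements, and a broad class of detectors that includes nonlinear sensors and photon-counting cameras. A harmonic trap with a linear detector attains it. For a given resolution and cycle time, the efficiency at maximum power always exceeds 2/3. A detector that delivers precision at a rate $J$ cannot drive more than $k_BT\sqrt{2DJ/27}$ of power per degree of freedom, where $D$ is the diffusion constant.**

A demon that watches thermal fluctuations can draw work from a single heat bath, at most $k_BT$ for each nat it learns [1–3]. For a Brownian particle this limit can be reached with imprecise measurements, provided the trap is expanded infinitely slowly [4–6]. At finite speed, optimal protocols are known for harmonic traps with linear Gaussian detectors [4,6–10], and optimal transport gives the least dissipation between prescribed distributions [11,12]. Neither result identifies the best engine, which is free to choose its potentials, the distributions it passes through, and what it measures. Bauer, Abreu and Seifert asked for general bounds on the efficiency at maximum power [7]. Taghvaei *et al.* derived a second law for nonlinear measurements, and left open the tight bounds and optimal controls beyond the linear Gaussian case [9].

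Here, we take up this question starting from the engine of Paneru *et al.* [13], which saturates the generalized second law [14]

$$\langle-\beta W\rangle\le\langle I\rangle-\langle I_u\rangle .\tag{1}$$

In this cyclic form, $W$ is the work done on the particle, $\beta^{-1}=k_BT$, $I$ is the acquired information and $I_u$ is the part that the protocol makes unavailable. Since $I_u$ is computed from the protocol, saturating Eq. (1) does not exclude better protocols, as Ref. [13] notes. We replace it by a loss that no protocol can avoid. For $n$ degrees of freedom, read with resolution $\epsilon$ once per cycle time $t_c$, the averages per cycle over a run of $N$ cycles obey

$$\boxed{\;\langle-\beta W\rangle\le\langle I\rangle-n\Lambda\!\left(\frac{\langle I\rangle}{n}\right)-\frac{|\langle\Delta x\rangle|^2}{Dt_c}+\frac CN\;}\tag{2}$$

with

$$\Lambda(a)=\frac{4\epsilon^2}{Dt_c}\,\sinh a\,(\cosh a-1).\tag{3}$$

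Here $\langle\Delta x\rangle$ is the mean step per cycle. The start-up term $C$, given in Eq. (18), stays bounded in long runs with bounded $\langle I\rangle$. Equation (2) is sharp for every $\langle I\rangle$ and $\langle\Delta x\rangle$, so it is the exact trade-off among work, information and transport.

In this paper, we derive Eq. (2) by following the information held in a blurred image of the particle, with a blur that narrows during each cycle. We then construct the engine that attains the bound and find its best operating point. The trap protocol of that engine is of a known type [4,7,15]. What is new is the proof that no other potential or detector does better, and the resulting limits on power and efficiency. The work is purely theoretical.

*The engine and its detector.* – The position $x\in\mathbb R^n$ obeys $dx=-\beta D\nabla V\,dt+\sqrt{2D}\,dB$, where $B$ is a standard Wiener process. It may describe several interacting particles of equal mobility. The run starts in equilibrium in a potential $V_0$, with mean variance $\sigma_0^2$ per coordinate. Each cycle opens with an instantaneous reading $y$. The controller then applies a potential $V(x,t)$ of any shape, chosen from the whole record of readings so far. After $N$ cycles it restores $V_0$, possibly translated, so the equilibrium free energy is unchanged.

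No stationarity or relaxation to equilibrium is assumed. As usual, we take the protocols to be regular enough that densities have finite variance and entropy and that we may integrate by parts. As in Ref. [13], the cost of running the detector and the controller is not counted.

A reading with law $p(y|x)$ is called $\epsilon$-limited if

$$D_{\rm KL}\big[p(\cdot|x)\,\|\,p(\cdot|x')\big]\le\frac{|x-x'|^2}{2\epsilon^2}\qquad\text{for all }x,x'.\tag{4}$$

We say that a detector has *resolution* $\epsilon$ if its signal builds up from many weak contributions. Precisely, for every $M$ its output can be produced by processing $M$ partial readings that are independent given $x$, each of them $\sqrt M\epsilon$-limited. The controller may choose a different such detector in every cycle, depending on the record.

This definition covers two standard cases.

- *Electronic noise.* Let $y=g(x)+\epsilon\xi$, where $\xi$ is standard Gaussian noise in any number of channels and $g$ is any response with $|g(x)-g(x')|\le|x-x'|$. Then $y$ is the mean of $M$ readings with noise $\sqrt M\epsilon$. A saturating quadrant photodiode is an example.
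- *Photon noise.* A camera collects a Poisson number of photons, with mean $N_{\rm ph}$, from a Gaussian spot of width $w$. The divergence in Eq. (4) equals $N_{\rm ph}|x-x'|^2/2w^2$. Dividing the photons into $M$ groups at random gives the resolution $\epsilon=w/\sqrt{N_{\rm ph}}$.

Pixels, background light and thresholds are forms of processing and are therefore included.

*Energy balance.* – Let $P(x,t)$ be the density of $x$ given the record. Between readings,

$$\partial_tP=-\nabla\cdot(Pv),\qquad v=-D\nabla(\beta V+\ln P).\tag{5}$$

The information $I$ of a cycle is the mutual information between $x$ and the new reading, given the earlier ones.

Consider the free energy $f=\int P(\beta V+\ln P)\,dx$. By Eq. (5), its rate of change is $\beta$ times the rate of work, minus $D^{-1}\int P|v|^2dx$. A jump of $V$ changes $f$ by $\beta$ times the work done. A reading leaves the mean energy unchanged and raises the mean of $f$ by $I$. At the end of the run $f$ is at least its initial, equilibrium value.

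We split $v=\bar v+\tilde v$ with $\bar v=\int Pv\,dx$, and write $\|\tilde v\|^2=\int P|\tilde v|^2dx$. Since $\int\langle\bar v\rangle dt=N\langle\Delta x\rangle$ over the run, the Cauchy–Schwarz inequality gives $\int\langle|\bar v|^2\rangle dt\ge N|\langle\Delta x\rangle|^2/t_c$. Summing the changes of $f$ yields

$$\langle-\beta W\rangle\le\langle I\rangle-\Sigma-\frac{|\langle\Delta x\rangle|^2}{Dt_c},\qquad\Sigma=\frac1{ND}\int_0^{Nt_c}\big\langle\|\tilde v\|^2\big\rangle\,dt.\tag{6}$$

The task is to bound $\Sigma$ from below in terms of $\langle I\rangle$. The entropy of $P$ is of no use for this, because a density with fine structure can gain entropy through arbitrarily short displacements. We need a quantity that ignores structure the detector cannot see.

*The blurred information.* – Let $u=x+\ell z$ be a fictitious image of the particle, where $z$ is an independent standard Gaussian vector. The information in this image is

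$$\phi(P,\ell)=I(x;u)=h(u)-\frac n2\ln(2\pi e\ell^2)\ \ge0,\tag{7}$$

where $h$ is the differential entropy. Two inequalities control $\phi$, and both hold for every $P$.

The first concerns a reading. If $y$ has resolution $\epsilon$ and $P_y$ is the posterior density, then

$$I(x;y)+\big\langle\phi(P_y,\ell_+)\big\rangle\le\phi(P,\ell_-)\qquad\text{whenever}\quad\frac1{\ell_-^2}=\frac1{\ell_+^2}+\frac1{\epsilon^2}.\tag{8}$$

Thus a reading and a blurred image together reveal no more than one sharper image. For Gaussian noise, Eq. (8) follows from the entropic Kneser–Poulsen theorem of Aishwarya and Li [16]. The supporting information proves it for all detectors of resolution $\epsilon$.

The second concerns the motion between readings. Gaussian blurring is known to make entropy continuous under transport [17], but we need the sharp rate. Fix the record, let $\ell$ depend on time, and write $E$ for the average over $x$ and $z$. The density $Q=P*G_\ell$ of $u$, with $G_\ell$ the Gaussian kernel, obeys

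$$\partial_tQ=-\nabla\cdot[(Pv)*G_\ell]+\ell\dot\ell\,\nabla^2Q .$$

Integration by parts gives

$$\frac{dh(u)}{dt}=-E[v(x)\cdot\nabla\ln Q(u)]+\ell\dot\ell\,E|\nabla\ln Q(u)|^2 .$$

Let $\hat x=E[x|u]$ be the best estimate of $x$ from the image. We define its error $\zeta$, its bias $b$ and its relative mean square error $r$ by

$$\zeta=\hat x-x,\qquad b(x)=E[\zeta|x],\qquad r=\frac{E|\zeta|^2}{n\ell^2}.$$

Differentiating the convolution shows that $\ell^2\nabla\ln Q=\hat x-u=\zeta-\ell z$. The error is orthogonal to every function of $u$, and in particular to $\hat x-u$. Hence $E[\zeta\cdot z]=nr\ell$ and $E|\zeta-\ell z|^2=n\ell^2(1-r)$. Since $z$ is independent of $x$ and $Eb=0$, we obtain

$$\frac{d\phi}{dt}=-\frac{E[\tilde v\cdot b]}{\ell^2}-nr\,\frac{\dot\ell}{\ell}.\tag{9}$$

The bias is limited by a bound of Cramér–Rao type. Using $E[\zeta\cdot b]=E|b|^2$ and $E[b\cdot z]=0$,

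$$0\le E|\zeta-b-r\ell z|^2=n\ell^2r(1-r)-E|b|^2.\tag{10}$$

For any $\kappa>0$ we also have $-\tilde v\cdot b/\ell^2\le\kappa|\tilde v|^2/D+D|b|^2/(4\kappa\ell^4)$. Together these give the second inequality,

$$\frac{d\phi}{dt}\le\frac\kappa D\|\tilde v\|^2+n\left[\frac{D\,r(1-r)}{4\kappa\ell^2}-r\,\frac{\dot\ell}{\ell}\right].\tag{11}$$

In the bracket, the unknown shape of $P$ enters only through the number $r$.

*Derivation of the bound.* – We now choose $\ell(t)$ and $\kappa$. They are tools of the proof and place no restriction on the engine. Fix a number $a>0$ and set

$$\sigma_+=\epsilon\sqrt{1-e^{-2a}},\qquad\sigma_-=e^a\sigma_+ .\tag{12}$$

Let $\sigma(t)$ grow linearly from $\sigma_+$ to $\sigma_-$ during each cycle, so that $\dot\sigma=(\sigma_--\sigma_+)/t_c$. We take

$$\ell^2=\sigma(c-\sigma),\qquad\kappa=\frac D{2c\dot\sigma},\qquad c=\frac{\sigma_-^2+\sigma_-\sigma_++\sigma_+^2}{\sigma_-+\sigma_+}.\tag{13}$$

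Because $c-\sigma_\pm=\sigma_\mp^2/(\sigma_-+\sigma_+)$, the blur is positive throughout the cycle. It runs from $\ell_+^2=\epsilon^2(e^a-1)$ to $\ell_-^2=\epsilon^2(1-e^{-a})$, and these values satisfy the condition in Eq. (8). Substituting Eq. (12) also shows that

$$\frac{(\sigma_--\sigma_+)^2}{Dt_c}=\Lambda(a),\qquad\frac1\kappa=\frac{4\epsilon^2}{Dt_c}(2\cosh a+1)(\cosh a-1)=\Lambda'(a).\tag{14}$$

With $D/4\kappa=c\dot\sigma/2$ and $\dot\ell/\ell=\dot\sigma(c-2\sigma)/2\ell^2$, the bracket in Eq. (11) becomes

$$\frac{\dot\sigma}{2\ell^2}\,(2\sigma r-cr^2)\le\frac{\dot\sigma\sigma^2}{2c\ell^2}=\frac{\dot\sigma}2\left(\frac1{c-\sigma}-\frac1c\right).\tag{15}$$

The maximum occurs at $r=\sigma/c$, and the right side no longer depends on $P$. Its integral over one cycle is

$$\frac12\ln\frac{c-\sigma_+}{c-\sigma_-}-\frac{\sigma_--\sigma_+}{2c}=a-\kappa\Lambda(a).\tag{16}$$

We average over records and add the contributions of all cycles. By Eq. (8), each reading lowers the mean of $\phi$ by at least its information. By Eqs. (11), (15) and (16), the interval that follows raises $\phi$ by at most $(\kappa/D)\int\|\tilde v\|^2dt+n[a-\kappa\Lambda(a)]$. Since $\phi$ cannot end below zero,

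$$\langle I\rangle\le\kappa\Sigma+n[a-\kappa\Lambda(a)]+\frac{\phi_0}N\qquad\text{for every }a>0.\tag{17}$$

Here $\phi_0$ is the initial value of $\phi$ at blur $\ell_-$. It is at most $(n/2)\ln(1+\sigma_0^2/\ell_-^2)$, because a Gaussian has the largest entropy at a given variance. Choosing $a=\langle I\rangle/n$ gives

$$\Sigma\ge n\Lambda(a)-\frac CN,\qquad C=\frac n2\,\Lambda'(a)\ln\!\left[1+\frac{\sigma_0^2}{\epsilon^2(1-e^{-a})}\right].\tag{18}$$

Inserting this into Eq. (6) proves Eq. (2). The case $\langle I\rangle=0$, with $C=0$, follows from Eq. (6) directly.

*The optimal engine.* – To attain the bound we use the linear detector $y=x+\epsilon\xi$. Suppose that before a reading $P$ is Gaussian with mean $\mu$ and width $\sigma_-$. By Bayes' rule, the reading narrows it to $\sigma_+$, moves its mean to $\mu+(1-e^{-2a})(y-\mu)$, and yields the information $na$.

During the cycle, let $\mu$ advance at the constant velocity $\dot\mu=\langle\Delta x\rangle/t_c$, and apply

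$$\beta V=\frac12\left(\frac1{\sigma^2}-\frac{\dot\sigma}{D\sigma}\right)|x-\mu|^2-\frac{\dot\mu\cdot(x-\mu)}D.\tag{19}$$

The Gaussian with mean $\mu(t)$ and width $\sigma(t)$ then solves Eq. (5), with $v=\dot\mu+(\dot\sigma/\sigma)(x-\mu)$. The width returns to $\sigma_-$ in time for the next reading, and $\Sigma=n\dot\sigma^2t_c/D=n\Lambda(a)$.

If $V_0$ is harmonic with $\sigma_0=\sigma_-$, the run ends in equilibrium in $V_0$ recentered at $\mu$, and Eq. (6) is an equality. The work then equals the right side of Eq. (2) without the start-up term, for every $N$. A different $\sigma_0$ affects only the first and last cycles. Hence Eq. (2) is sharp. The supporting information shows that the trap can also be kept from wandering at arbitrarily small cost.

*Power, efficiency and speed.* – The function $a-\Lambda(a)$ is strictly concave. It peaks at the point $a_*$ where $\Lambda'(a_*)=1$, that is,

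$$\cosh a_*=\frac{1+\sqrt{9+2Dt_c/\epsilon^2}}4.\tag{20}$$

At this point $\kappa=1$, so Eqs. (6) and (17) give $\langle-\beta W\rangle+|\langle\Delta x\rangle|^2/Dt_c\le nw_*+\phi_0/N$ for every engine. The maximum work per degree of freedom, and the efficiency $\eta=\langle-\beta W\rangle/\langle I\rangle$ at which it is reached, are

$$w_*=a_*-\frac{\sinh a_*}{2\cosh a_*+1},\qquad\eta_*=1-\frac{\sinh a_*}{a_*(2\cosh a_*+1)}.\tag{21}$$

At maximum power the engine thus loses less than half a nat per degree of freedom and per cycle. Comparing Taylor coefficients shows that $3\sinh a<a(2\cosh a+1)$, so $\eta_*>2/3$. The value $2/3$ is approached as $Dt_c/\epsilon^2\to0$, and $\eta_*\to1$ in the opposite limit.

For $a\le a_*$ the potential in Eq. (19) always confines, since $\sigma\dot\sigma/D=\sigma/2\kappa c<1/2$. An engine that consumes no net work has a largest long-run step of $\sqrt{nw_*Dt_c}$ per cycle.

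Faster sampling does not give unlimited power if the detector supplies precision at a fixed rate $J=1/\epsilon^2t_c$. For a camera, $J$ is the photon flux divided by $w^2$. Since $2\sinh a\,(\cosh a-1)=\sinh2a-2\sinh a\ge a^3$, an engine that acquires information at the rate $R=\langle I\rangle/t_c$ loses it at a rate of at least $2R^3/n^2DJ$. For $0\le\eta\le1$, the long-run power $\mathcal P=\eta Rk_BT$ therefore obeys

$$\beta\mathcal P\le n\,\eta\sqrt{\frac{(1-\eta)DJ}2}\le n\sqrt{\frac{2DJ}{27}}.\tag{22}$$

The optimal engine approaches the first bound as $t_c\to0$, and the second one at $\eta=2/3$. No engine with finite $J$ is lossless at nonzero power.

*Comparison with known engines.* – The variable-stiffness machine of Ref. [7] maximizes the work of each cycle separately. For short cycles it delivers $\beta\mathcal P=\sqrt{DJ}/4$ at $\eta=1/2$. This point lies on the first bound in Eq. (22), but past its peak. With the same detector, the optimal engine delivers 9% more power from 18% less information. The value $1/2$ also appears in Ref. [6], where the duration is optimized at fixed trap and noise. That is a different optimization, along which $J$ changes, and it is consistent with $\Lambda\propto1/t_c$.

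In Ref. [13], $\sigma_0=28$ nm and the relaxation time is about 3 ms, so $D\approx260$ nm²/ms. We take $t_c=25$ ms and treat the 1 nm accuracy as a Gaussian error, which gives $Dt_c/\epsilon^2\approx6500$. A reading then carries 3.33 nats, from which the threshold protocol extracts at most $0.20\,k_BT$. Equation (3) shows that only 0.11 of the remaining 3.13 nats must be lost.

The optimum for that detector and cycle time is $w_*=3.56$ at $\eta_*=0.88$, more than seventeen times the work of the threshold protocol. It requires a peak stiffness near $k_BT/\epsilon^2$, about 800 times that of the original trap. It is therefore a ceiling for that detector, and reaching it would take a much stronger trap.

In conclusion, we found the exact minimum loss of an overdamped information engine with a given resolution and cycle time. Multiwell potentials, nonlinear or adaptive detectors, and long memory cannot improve on a harmonic trap driven by a Gaussian estimate of the position. The result does not cover inertia, or controllers that adapt the times and resolutions of their readings. Nor does it cover detectors that violate Eq. (4), such as photon counters at a perfectly dark fringe.

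# Supporting information for "The least lossy Brownian information engine"

*Proof of Eq. (8).* – Write $u_s=x+z/\sqrt s$, and let $Y$ be side information such that $z$ is independent of $(x,Y)$. Let $K$ be the covariance matrix of $x$ given $(Y,u_s)$, so that $\mathcal E(s)=\langle\operatorname{tr}K\rangle$ is the least mean square error. We use two published identities for Gaussian channels [18,19], applied at each value of $Y$ and then averaged:

$$\frac d{ds}I(x;u_s|Y)=\frac{\mathcal E(s)}2,\qquad\frac{d\mathcal E}{ds}=-\langle\operatorname{tr}K^2\rangle.\tag{S1}$$

The conditional mean is at least as good an estimate as $u_s$ itself, so $\operatorname{tr}K\le E[\,|x-u_s|^2\,|\,Y,u_s]$. Combining this with $\operatorname{tr}K^2\le(\operatorname{tr}K)^2$ and Jensen's inequality,

$$\left|\frac{d\mathcal E}{ds}\right|\le\frac{E|z|^4}{s^2}=\frac{n(n+2)}{s^2}.\tag{S2}$$

Let $y_1,\dots,y_M$ be the partial readings from which $y$ is produced. As in Lindeberg's replacement method, we exchange them one at a time for precision of the image. Set $\delta=1/M\epsilon^2$ and

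$$s_m=\ell_+^{-2}+(M-m)\delta,\qquad A_m=I(x;y_1,\dots,y_m,u_{s_m}).$$

Then $A_0=\phi(P,\ell_-)$. Processing cannot increase information, so

$$A_M\ge I(x;y,u_{s_M})=I(x;y)+\langle\phi(P_y,\ell_+)\rangle .$$

With $Y=(y_1,\dots,y_{m-1})$, the chain rule gives

$$A_m-A_{m-1}=I(x;y_m|Y,u_{s_m})-\big[I(x;u_{s_m+\delta}|Y)-I(x;u_{s_m}|Y)\big].\tag{S3}$$

The first term is the mean divergence of the law $p_m(\cdot|x)$ of $y_m$ from its conditional average given $(Y,u_{s_m})$. Replacing that average by any other law that depends only on $(Y,u_{s_m})$ cannot decrease the mean divergence. We choose $p_m(\cdot|\hat x)$, where $\hat x=E[x|Y,u_{s_m}]$. Since $y_m$ is $\sqrt M\epsilon$-limited,

$$I(x;y_m|Y,u_{s_m})\le\frac\delta2\,\mathcal E(s_m).$$

By Eqs. (S1) and (S2), and because $s_m\ge\ell_+^{-2}$, the bracket in Eq. (S3) equals

$$\frac12\int_0^\delta\mathcal E(s_m+s)\,ds\ \ge\ \frac\delta2\,\mathcal E(s_m)-\frac{n(n+2)}4\,\ell_+^4\delta^2 .$$

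The terms linear in $\delta$ cancel. Summing over $m$,

$$I(x;y)+\langle\phi(P_y,\ell_+)\rangle\le\phi(P,\ell_-)+\frac{n(n+2)}{4M}\,\frac{\ell_+^4}{\epsilon^4}.\tag{S4}$$

Letting $M\to\infty$ proves Eq. (8).

*Detectors that cannot be subdivided.* – Suppose that a reading satisfies only Eq. (4). Equation (S4) still holds with $M=1$, and it adds $n(n+2)(e^a-1)^2/4$ to the right side of Eq. (17). When $t_c\to0$ at fixed $J$, Eq. (20) gives $a_*\simeq t_c\sqrt{DJ/6}$. The added term is then of order $t_c^2$ per cycle and does not contribute to the power. The limit $\beta\mathcal P\le n\sqrt{2DJ/27}$ therefore holds for these detectors as well, in the limit of fast sampling.

*Keeping the trap from wandering.* – In the optimal engine, each reading displaces $\mu$ by an independent amount of mean square $n(\sigma_-^2-\sigma_+^2)$. To confine this random walk when $\langle\Delta x\rangle=0$, use Eq. (19) to move $\mu$ uniformly to $(1-\theta)\mu$ during each cycle, with $0<\theta<1$. The information and $\Sigma$ are unchanged. Just after a reading, the mean square of $\mu$ settles at $n(\sigma_-^2-\sigma_+^2)/(2\theta-\theta^2)$. The extra loss per cycle is

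$$\frac{\theta^2\langle|\mu|^2\rangle}{Dt_c}=\frac\theta{2-\theta}\,\frac{n(\sigma_-^2-\sigma_+^2)}{Dt_c},$$

which vanishes as $\theta\to0$. Returning the trap to its original position at the end of the run costs an amount that stays bounded as $N\to\infty$. The bound in Eq. (2) is thus also approached by engines that finish exactly where they started.
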